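\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dA}{\mathfrak{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\avlk}{\overline{\mathbf V}_{\!+}}
\newcommand{\rb}{\bar\rho}
\newcommand{\Vb}{\bar V}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\spec}{\mathrm{sp}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Bix}{\hfill\rule{0.6em}{0.6em}\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}[1]{\par\noindent{\em #1:}\ }

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title{On the Conjugation and the Localisation\\ of Charges in Front of Infravacua}
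\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two principal results of Kunhardt's thesis on infravacua. The first says that charge conjugation preserves the minimal translation cocycles. It is obtained from an operator identity along a light ray and the maximum principle in one variable, without statistics operators or the Jost-Lehmann-Dyson method. The second says that the Coulomb-type charges of the free massless field are localisable in spacelike cones in front of a KPR-like background. It is obtained from one explicit formula for the intertwiner.
\end{abstract}

\section{Introduction}

\subsection{The Physical Context}

In the presence of massless particles, a charge may carry a long-range field whose shape at spacelike infinity can be measured against the vacuum. Such a charge lacks the localisation properties required by the superselection theory of Doplicher, Haag and Roberts \cite{DHR} and of Buchholz and Fredenhagen \cite{BF}. Buchholz \cite{Bu} suggested comparing charged states with a background of soft radiation instead, whose fluctuations conceal the shape of the field but not the total charge. Backgrounds of this kind, called infravacua, go back to Kraus, Polley and Reents \cite{KPR}. They have positive energy but no translation invariant vector.

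Kunhardt's thesis \cite{Ku} supports this programme with two principal results. Both are proved below at full strength.

The first one \cite[Prop.~4.7]{Ku} is model-independent. Under an additivity hypothesis on the spectra, charge conjugation maps the minimal energy-momentum operator of a sector to that of the conjugate sector. The original proof, the only one known to us, adapts an argument of \cite{DHR}. It derives an identity on a wedge from the permutation symmetry and the statistical phase \cite[App.~C]{Ku}. It then exploits this identity by a Jost-Lehmann-Dyson analysis on slices of momentum space \cite[App.~D]{Ku}. We need neither step. If a charge lies in a wedge and its conjugate in the opposite wedge, the definition of the conjugate cocycle already gives a suitable identity. It is enough to use it on two light rays, where the spectrum condition gives analyticity in a single variable.

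The second result \cite[Prop.~5.9]{Ku}, published in \cite{Ku98}, concerns the free massless scalar field. Its charges of electromagnetic type \cite{BDMRS} become localisable in spacelike cones in front of a KPR-like infravacuum. The original proof treats a special charge in a special cone by Fourier analysis of homogeneous distributions, and reaches the general case through the translation covariance of the background. We write down the intertwiner for all charges and all upright cones at once.

\subsection{The Mathematical Framework}\label{sec:frame}

Let $\cO\mapsto\dA(\cO)$ be an isotonous local net of C*-algebras on a Hilbert space $\cH$, indexed by the bounded open regions of Minkowski space $\R^{1+d}$, $d\ge3$. For an unbounded region $R$, $\dA(R)$ is the C*-algebra generated by the $\dA(\cO)$ with $\cO\subset R$, and $\dA$ is the quasilocal algebra. A prime denotes the spacelike complement of a region or the commutant of an algebra.

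A {\em spacelike cone} is a set $c+\R_{>0}\cO$, where $\cO$ is an open double cone whose vertices $a_\pm$ satisfy $a_\pm^2=-1$. It is {\em upright} if $a_+-a_-$ points along a fixed time axis. We let $\cX$ be either the set of all spacelike cones or the set of all upright ones.

In Section~\ref{sec:spec} the net is taken in the background representation, about which we assume the following:
\begin{itemize}
\item $\dA$ is irreducible, and $\dA(X')'=\dA(X)''$ for all $X\in\cX$ (duality).
\item The net is covariant under $\alpha_x=\Ad U(x)$, where $U$ is a strongly continuous unitary representation of the translations with $0\in\spec U\subset\avlk$. Here $\avlk$ is the closed forward light cone.
\end{itemize}
This is slightly less than in \cite{Ku}, where Property B and $\spec U=\avlk$ are required.

A representation $\rho$ of $\dA$ on $\cH$ is {\em localised} in $X\in\cX$ if it is the identity on $\dA(X')$. All charges $\rho$ will be {\em transportable}, that is, unitarily equivalent to a representation localised in any prescribed element of $\cX$. Transporting $\rho$ into $Y'$ shows that it is unitarily implemented on $\dA(Y)$, for any $Y\in\cX$. Hence it has a unique normal extension to $\dA(Y)''$, also denoted by $\rho$. By locality and duality, this extension maps $\dA(Y)''$ into itself if $\rho$ is localised in $Y$. Likewise, intertwiners between two charges localised in $Y$ belong to $\dA(Y)''$.

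Two charges $\rho,\rb$ localised in $X$ are {\em conjugate} if there are $r,\bar r\in\dA(X)''$ such that
\begin{equation}\label{eq:conj}
 r\,a=\rb\rho(a)\,r,\qquad \bar r\,a=\rho\rb(a)\,\bar r\quad(a\in\dA),
 \qquad \bar r^*\rho(r)=1=r^*\rb(\bar r).
\end{equation}
The operator $r^*r$ commutes with $\dA$ and is nonzero, so $r$ is injective.

\subsection{Structure of This Paper}

{\bf Section~\ref{sec:spec}} treats the minimal cocycles and {\bf Section~\ref{sec:loc}} the free field. The two are independent of each other. {\bf Section~\ref{sec:concl}} contains some closing comments.

\section{Spectral Properties of Conjugate Charges}\label{sec:spec}

\subsection{Minimal and Conjugate Cocycles}

We begin with the notions which enter the statement.

\head{Definition:} Let $V$ be a strongly continuous unitary representation of the translations with $\Ad V(x)\circ\rho=\rho\circ\alpha_x$. Then $\Gamma(x):=V(x)U(x)^*$ is called a {\em cocycle} for $\rho$, and $s(\Gamma):=\spec V$ its {\em spectrum}. The charge $\rho$ has {\em positive energy} if $s(\Gamma)\subset\avlk$ for some cocycle $\Gamma$.
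\medskip

One has $\Gamma(x+y)=\Gamma(x)\alpha_x(\Gamma(y))$, and $\Gamma(x)$ intertwines from $\alpha_x\rho\,\alpha_{-x}$ to $\rho$. For irreducible $\rho$, any two cocycles differ by a character $e^{iqx}$.

Suppose that $\rho$ is irreducible and has positive energy. By Borchers and Buchholz \cite{BB}, exactly one of its cocycles has a spectrum whose lower boundary is Lorentz invariant, namely of the form $\{p\in\avlk\mid p^2=\mu^2\}$ with $\mu\geq0$. This is the {\em minimal cocycle} $\Gamma_\rho$. All we shall use of this definition is that
\begin{equation}\label{eq:min}
 \inf\{\,ep\mid p\in s(\Gamma_\rho)\,\}=0
 \qquad\text{for every future-directed lightlike vector } e .
\end{equation}

Now let $\rho,\rb$ be conjugate and localised in $X$. Moving the apex of $X$ backwards, we obtain a cone $Y\in\cX$ which contains $X+x$ for all small $x$. For these $x$, any cocycle for $\rho$ satisfies $\Gamma(x)\in\dA(Y)''$.

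\head{Definition:} A cocycle $\Gb$ for $\rb$ is the {\em conjugate} of $\Gamma$ if, for all small $x$,
\begin{equation}\label{eq:defconj}
 \Gb(x)=\rb\big(\alpha_x(\bar r^*)\,\Gamma(x)^*\big)\,r .
\end{equation}

This is the definition of \cite[Sec.~3.7]{Ku}, written in terms of operators. By the cocycle equation it fixes $\Gb$ for all $x$. The first result reads as follows.

\begin{prop}\label{prop:main}
Let $\rho,\rb$ be irreducible conjugate charges. Let $\Gamma$ be a cocycle for $\rho$ with conjugate $\Gb$, and assume $s(\Gamma)+s(\Gb)\subset\avlk$. Then $\rho$ and $\rb$ have positive energy, and $\overline{\Gamma_\rho}=\Gamma_{\rb}$.
\end{prop}

\subsection{An Identity Along Light Rays}

Write $V(x)=\Gamma(x)U(x)$ and $\Vb(x)=\Gb(x)U(x)$. Choose Lorentz coordinates in which $Y$ has apex $0$ and $a_\pm=(\pm\sinh\tau,\cosh\tau,0,\dots,0)$. Then $Y$ lies in the wedge
\[
 W:=\{x\mid x^1>|x^0|\},
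\]
and the cone $-Y\in\cX$ is spacelike to $W$. Put $e_\pm:=(1,\pm1,0,\dots,0)$ and $J_\pm:=\pm[0,\infty)$. One has $W+te_\pm\subset W$ for $t\in J_\pm$.

\begin{lem}\label{lem:ray}
There is a unitary $u$ such that, after $\Vb$ and $r$ are replaced with $u\Vb u^*$ and $ur$,
\begin{equation}\label{eq:ray}
 \Vb(x)\,a\,r\,U(x)^*=U(x)\,a\,V(x)^*\,r
 \qquad\text{for all } a\in\dA(W),\ x=te_\pm,\ t\in J_\pm .
\end{equation}
\end{lem}

\pf{Proof} Let $x$ be small. By normality, $r\,\alpha_x(r)=\rb\rho(\alpha_x(r))\,r$ and $\Gamma(x)^*\rho(\alpha_x(r))=\alpha_x(\rho(r))\,\Gamma(x)^*$. Thus \eqref{eq:defconj} and \eqref{eq:conj} give
\[
 \Vb(x)\,r\,U(x)^*=\Gb(x)\,\alpha_x(r)
 =\rb\big(\alpha_x(\bar r^*\rho(r))\,\Gamma(x)^*\big)\,r
 =\rb(\Gamma(x)^*)\,r .
\]
The outer equality survives if $\rb,\Vb,r$ are replaced with $\Ad u\circ\rb$, $u\Vb u^*$, $ur$, for any unitary $u$. Choose $u$ such that the new $\rb$ is localised in $-Y$. It is then the identity on $\dA(W)$, hence also on $\dA(Y)''$. For small $x$ we therefore have
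\begin{equation}\label{eq:basic}
 \Gamma(x)\in\dA(W)''\qquad\text{and}\qquad \Vb(x)\,r\,U(x)^*=\Gamma(x)^*\,r .
\end{equation}

Now let $x$ lie on one of the two rays. For $a\in\dA(W)$, both $a$ and $\alpha_x(a)$ are fixed by $\rb$. Hence
\begin{equation}\label{eq:impl}
 \Vb(x)\,a=\alpha_x(a)\,\Vb(x),
\end{equation}
and this extends to $a\in\dA(W)''$ by weak continuity. If \eqref{eq:basic} holds at two points $x,y$ of the ray, then $\Gamma(x+y)=\Gamma(x)\alpha_x(\Gamma(y))\in\dA(W)''$ and
\[
 \Vb(x+y)\,r\,U(x+y)^*=\Vb(x)\,\Gamma(y)^*\,r\,U(x)^*
 =\alpha_x(\Gamma(y)^*)\,\Gamma(x)^*\,r=\Gamma(x+y)^*\,r .
\]
So \eqref{eq:basic} holds on the entire ray. Multiplying it by $\alpha_x(a)$ from the left, and using \eqref{eq:impl} and $\Gamma(x)^*=U(x)V(x)^*$, one obtains \eqref{eq:ray}.
\Bix

\subsection{Lower Bounds of the Lightlike Generators}

The only analytic tool is a classical fact of Phragm\'en-Lindel\"of type, cf.\ \cite[\S5.8]{Ti}. We include its proof.

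\begin{lem}\label{lem:PL}
Let $F$ be continuous for $\re z\ge0$ and holomorphic for $\re z>0$. If $|F(z)|\le Ce^{-\delta|\im z|}$ with some $\delta>0$, then $F=0$.
\end{lem}

\pf{Proof} Put $c:=2\delta/\pi$ and $G_N(z):=F(z)\exp(Nz-cz\log z)$ for $N>0$. Since $|\arg z|\le\pi/2$,
\[
 |G_N(z)|\le C\exp\big((N-c\log|z|)\,\re z\big).
\]
Thus $|G_N|\le C$ on the imaginary axis and for $|z|\ge e^{N/c}$. By the maximum principle, $|G_N|\le C$ in the whole half-plane. Letting $N\to\infty$ gives $F(z)=0$ for $\re z>0$.
\Bix

\begin{lem}\label{lem:bound}
Let $e$ be $e_+$ or $e_-$, and write $V(te)=e^{itK}$, $\Vb(te)=e^{it\bar K}$. If $K\ge m$ and $\bar K\ge\bar m$ for real numbers $m,\bar m$, then $m+\bar m\le0$.
\end{lem}

\pf{Proof} Make the replacement of Lemma~\ref{lem:ray}, which affects neither the spectra nor the injectivity of $r$. Assume that $m+\bar m=4\delta>0$. Write $U(te_\pm)=e^{itH_\pm}$, so that $H_\pm\ge0$, and let $H,J$ be the generator and the half-line belonging to $e$. Since $0\in\spec U$, there is a vector $\Phi\ne0$ in the joint spectral subspace where $H_+\le\delta$ and $H_-\le\delta$. For $a\in\dA(W)$ consider
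\begin{align*}
 F_+(z)&:=e^{i(m-\bar m)z/2}\,\big\langle\Phi,\;e^{iz\bar K}\,a\,r\,e^{-izH}\Phi\big\rangle
   &&(\im z\ge0),\\
 F_-(z)&:=e^{i(m-\bar m)z/2}\,\big\langle e^{-i\bar zH}\Phi,\;a\,e^{-izK}\,r\,\Phi\big\rangle
   &&(\im z\le0).
\end{align*}
These functions are continuous on their half-planes and holomorphic in the interior. By the spectral theorem, both are bounded by
\[
 C\exp\Big(-\Big(\frac{m+\bar m}{2}-\delta\Big)|\im z|\Big)=Ce^{-\delta|\im z|}.
\]
By \eqref{eq:ray} they agree on $J$. By Morera's theorem they therefore combine to a function $F$ which is continuous on the half-plane $\re z\in J$ and holomorphic inside it. Lemma~\ref{lem:PL}, applied to $F(z)$ or $F(-z)$, yields $F=0$. At $z=0$ this says
\begin{equation}\label{eq:zero}
 \langle\Phi,\,a\,r\Phi\rangle=0\qquad\text{for all } a\in\dA(W).
\end{equation}

The rest is the argument of Reeh and Schlieder \cite{RS}. For $a\in\dA(W)$, the function $z\mapsto\langle e^{-i\bar zH_+}\Phi,\,a\,e^{-izH_+}r\Phi\rangle$ is continuous for $\im z\le0$ and holomorphic for $\im z<0$. At real $z=t$ it equals $\langle\Phi,\alpha_{te_+}(a)\,r\Phi\rangle$, so it vanishes on $J_+$. By Schwarz reflection it vanishes identically. Hence \eqref{eq:zero} holds for all wedges $W+te_+$, $t\in\R$. Repeating this step with $e_-$ gives \eqref{eq:zero} for all wedges $W+te_++t'e_-$. Every bounded region lies in one of them, so $\Phi$ is orthogonal to $\dA\,r\Phi$. This subspace is dense, because $\dA$ is irreducible and $r\Phi\ne0$. Thus $\Phi=0$, a contradiction.
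\Bix

\pf{Proof of Prop.~\ref{prop:main}} Both spectra are nonempty, so by hypothesis each lies in a translate of $\avlk$. Multiplying the cocycles by characters, one sees that $\rho$ and $\rb$ have positive energy. By irreducibility,
\[
 \Gamma(x)=e^{iqx}\,\Gamma_\rho(x),\qquad \Gb(x)=e^{i\bar qx}\,\Gamma_{\rb}(x)
\]
with two vectors $q,\bar q$. Put $Q:=q+\bar q$. Since \eqref{eq:defconj} is antilinear in $\Gamma$, one has $\overline{\Gamma_\rho}(x)=e^{iQx}\Gamma_{\rb}(x)$. It remains to show that $Q=0$.

Let $e$ be future-directed and lightlike. By \eqref{eq:min}, the infima of $p\mapsto ep$ on $s(\Gamma)$ and on $s(\Gb)$ are $eq$ and $e\bar q$. The hypothesis therefore gives $eQ\ge0$ for all such $e$, which means $Q\in\avlk$. On the other hand, Lemma~\ref{lem:bound} with $m=e_\pm q$ and $\bar m=e_\pm\bar q$ gives $e_\pm Q\le0$. Adding these two inequalities yields $Q^0\le0$. Hence $Q=0$.
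\Bix

\head{Remarks:} 1. The reduction to $Q=0$, the comparison of two matrix elements with separated spectra and the use of vectors of small energy are taken over from \cite{DHR,BF,Ku}. What is changed is the identity \eqref{eq:ray} and the way it is exploited. In \cite{Ku} the general Jost-Lehmann-Dyson analysis is needed because $Q$ might be lightlike. Here this case requires no attention.

2. Analyticity along light rays which map a wedge into itself is familiar from Borchers' work \cite{Bo}. Localising a charge spacelike to a region that is moved by the translations is also a step in the proof of the spectrum condition for simple charge classes by Buchholz and Roberts \cite{BR}. Both of these works have an invariant vector at their disposal.

\section{Localisation in Front of a KPR-like Background}\label{sec:loc}

\subsection{The Model and the Background}

Let $d=3$, $\cK:=L^2(\R^3,d^3k)$ and $k=\omega n$ with $\omega=|k|$, $n\in S^2$. The translation by $(t,x)$ acts on $\cK$ as $e^{i(\omega t-k\cdot x)}$. The double cone over a ball $B$ at time $t$ is assigned the real subspace
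\[
 e^{i\omega t}\Big(\omega^{-1/2}\,\widehat{\cD_\R(B)}+i\,\omega^{1/2}\,\widehat{\cD_\R(B)}\Big),
\]
where $\cD_\R(B)$ denotes the real test functions supported in $B$. The spaces $\cL(R)$ of other regions are obtained by additivity, and $\cL$ is the space of the whole of $\R^{1+3}$. Every $f\in\cL$ decreases rapidly at infinity and satisfies $|f|\le C\omega^{-1/2}$. Locality means that $\im\langle f,g\rangle=0$ if $f$ and $g$ belong to spacelike separated regions.

The Weyl operators on the Fock space over $\cK$ obey
\begin{equation}\label{eq:weyl}
 W(v)W(f)W(v)^*=e^{-i\,\im\langle v,f\rangle}\,W(f),
\end{equation}
and $\dA(\cO)$ is the von Neumann algebra generated by the $W(f)$, $f\in\cL(\cO)$. The charges of \cite{BDMRS} are labelled by the functions
\[
 \gamma=\omega^{-1/2}\hat\sigma+i\,\omega^{-3/2}\hat\varrho,\qquad \sigma,\varrho\in\cD_\R(\R^3).
\]
They are the locally normal automorphisms of $\dA$ given by
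\[
 \gamma(W(f))=e^{il_\gamma(f)}W(f),\qquad l_\gamma(f):=-\im\!\int\! d^3k\;\bar\gamma f .
\]

The background is built from a sequence $\epsilon_i$ decreasing strictly to $0$ and a null sequence $b_i\in(0,1)$, $i\geq1$. Divide momentum space into $S_0:=\{\omega\ge\epsilon_1\}$ and the shells $S_i:=\{\epsilon_{i+1}\le\omega<\epsilon_i\}$. Let $\tilde Q_i$ project $L^2(S^2)$ onto the spherical harmonics of degrees $1,\dots,i$. Let $Q_i$ project $L^2(S_i)$ onto the functions $\omega^{-3/2}\zeta(n)$ with $\zeta\in\tilde Q_iL^2(S^2)$. With $\Lambda_i:=\ln(\epsilon_i/\epsilon_{i+1})$, the {\em KPR-like} conditions of \cite{Ku} are
\begin{equation}\label{eq:kpr}
 \sum_i\frac{\epsilon_i}{b_i^2}\,\mathrm{rk}\,Q_i<\infty,\qquad
 \sum_i b_i^2\Lambda_i<\infty,\qquad
 (\Lambda_i)\ \text{is polynomially bounded}.
\end{equation}

Call a function {\em real} if $w(-k)=\overline{w(k)}$, and {\em imaginary} if it is $i$ times a real one. Each $Q_i$ preserves these properties. Define a real linear map $T$ shell by shell. It is the identity on $L^2(S_0)$ and on $(1-Q_i)L^2(S_i)$. On $Q_iL^2(S_i)$ it multiplies real functions by $1/b_i$ and imaginary ones by $b_i$. On $L^2(S_i)$, $i\geq1$, the map $T$ thus preserves $\im\langle\cdot,\cdot\rangle$ and has norm $1/b_i$. In this way $Tw$ is defined whenever $w$ is square integrable on each $S_i$, even if $w\notin\cK$.

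\head{Definition:} A {\em KPR-like representation} is a locally normal representation $\pi_T$ of $\dA$ with $\pi_T(W(f))=W(Tf)$ for $f\in\cL$, where $T$ is as above.
\medskip

For the existence of these representations see \cite{Ku98}, and \cite{BD} for a detailed treatment of a closely related case. It plays no part in the proof of the following statement, in which $\pi_T$ is given.

\begin{prop}\label{prop:loc}
Let $\pi_T$ be a KPR-like representation and $\gamma$ one of the above charges. Let $\cC$ be an upright spacelike cone, i.e., the causal completion of an open convex cone at some fixed time. Then $\pi_T\circ\gamma$ and $\pi_T$ are unitarily equivalent on $\dA(\cC')$.
\end{prop}

\subsection{Construction of the Intertwiner}

We first record which infrared singularities $T$ can absorb. The estimate for the leading term is the one of \cite{KPR} and \cite[Lemma~5.7]{Ku}.

\begin{lem}\label{lem:absorb}
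Let $w$ be square integrable on $S_0$, and let
\[
 w=i\,\omega^{-3/2}\zeta(n)+w_0,\qquad |w_0|\le C\omega^{-1/2}\qquad\text{for }\omega<\epsilon_1,
\]
where $\zeta\in C^\infty(S^2)$ has mean value $0$ and satisfies $\zeta(-n)=\overline{\zeta(n)}$. Then $Tw\in\cK$. In particular, $T\cL\subset\cK$.
\end{lem}

\pf{Proof} On $S_i$, the squared norm of $Tw_0$ is at most $2\pi C^2\epsilon_i^2/b_i^2$, which is summable by \eqref{eq:kpr}. The leading term of $w$ is imaginary, so $T$ maps it on $S_i$ to $i\omega^{-3/2}\big((1-\tilde Q_i)\zeta+b_i\tilde Q_i\zeta\big)$. The squared norm of this function is at most
\[
 \Lambda_i\big(\|(1-\tilde Q_i)\zeta\|^2+b_i^2\|\zeta\|^2\big).
\]
Since $\zeta$ has mean value $0$, the function $(1-\tilde Q_i)\zeta$ contains only harmonics of degree greater than $i$. Since $\zeta$ is smooth, its norm decreases faster than any power of $i$. By \eqref{eq:kpr}, this bound is summable too.
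\Bix

The leading term of $\gamma$ is isotropic, so Lemma~\ref{lem:absorb} does not apply to it. We cancel its mean value by adding up dilates of a single test function inside $\cC$.

\begin{lem}\label{lem:beta}
For every $q\in\R$ there is a function $\beta$ with the following properties.
\begin{itemize}
\item[i.] For $f\in\cL(\cC')$, the product $\bar\beta f$ is integrable, and $\im\int d^3k\,\bar\beta f=0$.
\item[ii.] $\beta$ is square integrable on $S_0$, and $\beta=i\omega^{-3/2}\eta(n)+O(\omega^{-1/2})$ for $\omega<\epsilon_1$. Here $\eta\in C^\infty(S^2)$ has mean value $q$ and satisfies $\eta(-n)=\overline{\eta(n)}$.
\end{itemize}
\end{lem}

\pf{Proof} Let $\cC$ have the base $x+C_0$ at time $t$, where $C_0\subset\R^3$ is a cone with apex $0$. Choose a ball $B\subset C_0$ and a nonzero $h\in\cD_\R(B)$ with $h\ge0$. Put
\[
 g_\lambda(k):=i\,e^{i(\omega t-k\cdot x)}\,\omega^{1/2}\,\hat h(\lambda k),
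 \qquad \beta:=\int_1^\infty g_\lambda\;\lambda\,d\lambda .
\]

i. The function $\hat h(\lambda\,\cdot)$ is the Fourier transform of a real test function supported in $\lambda B\subset C_0$. Hence $g_\lambda\in\cL(\cC)$, and $\im\langle g_\lambda,f\rangle=0$ by locality. Moreover
\[
 \int d^3k\,|g_\lambda f|\le C\int d^3k\,|\hat h(\lambda k)|=C'\lambda^{-3},
\]
so the assertion follows from Fubini's theorem.

ii. A change of variable gives
\[
 \beta(k)=i\,e^{i(\omega t-k\cdot x)}\,\omega^{-3/2}\int_\omega^\infty\hat h(\lambda n)\,\lambda\,d\lambda .
\]
As $\hat h$ is a Schwartz function, $\beta$ decreases rapidly at infinity, and $\eta(n):=\int_0^\infty\hat h(\lambda n)\,\lambda\,d\lambda$ is smooth. As $h$ is real-valued, $\eta(-n)=\overline{\eta(n)}$. For small $\omega$ the phase factor is $1+O(\omega)$ and the integral is $\eta(n)+O(\omega^2)$, which gives the stated expansion. Finally,
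\[
 \int_{S^2}\eta=\int\frac{\hat h(k)}{|k|^2}\,d^3k=\kappa\int\frac{h(y)}{|y|}\,d^3y>0,
\]
with a constant $\kappa>0$ fixed by the normalisation of the Fourier transform. Multiplying $h$ by a suitable real number preserves all other properties and makes the mean value of $\eta$ equal to $q$.
\Bix

\pf{Proof of Prop.~\ref{prop:loc}} Put $q:=\hat\varrho(0)\in\R$, so that $\gamma=i\omega^{-3/2}q+O(\omega^{-1/2})$ near $k=0$. Take $\beta$ from Lemma~\ref{lem:beta}. Then Lemma~\ref{lem:absorb} applies to $\gamma-\beta$ with $\zeta=q-\eta$. Hence
\[
 v:=T(\gamma-\beta)\in\cK .
\]
Let $f\in\cL(\cC')$. The products $\bar v\,Tf$ and $\overline{(\gamma-\beta)}f$ are integrable, and $T$ is symplectic on each shell. Therefore
\[
 \im\langle v,Tf\rangle=\sum_{i\ge0}\im\!\int_{S_i}\!d^3k\;\overline{(\gamma-\beta)}\,f
 =\im\!\int\! d^3k\;\bar\gamma f=-l_\gamma(f).
\]
By \eqref{eq:weyl}, this means $W(v)\,\pi_T(W(f))\,W(v)^*=\pi_T(\gamma(W(f)))$. Since $\pi_T$ and $\gamma$ are locally normal, $\Ad W(v)\circ\pi_T=\pi_T\circ\gamma$ holds on every $\dA(\cO)$ with $\cO\subset\cC'$, and hence on $\dA(\cC')$.
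\Bix

\head{Remark:} The idea of removing the isotropic part of the Coulomb potential by a modification inside the cone is Kunhardt's \cite{Ku98}. Letting $T$ act on functions outside $\cK$ is also the point of view of \cite{CD,BD}. The simplification lies in the formula for $\beta$. It makes both the localisation and the behaviour at $k=0$ evident, and it accommodates the position of the apex by a mere phase.

\section{Conclusions and Outlook}\label{sec:concl}

The proof of Proposition~\ref{prop:main} separates the roles of its hypotheses. The inequality of Lemma~\ref{lem:bound} holds for any pair of conjugate cocycles whose lightlike generators are bounded below, and uses neither the irreducibility of the charges nor their statistics. The condition $s(\Gamma)+s(\Gb)\subset\avlk$ supplies only the positivity of the energy and the opposite inequality.

Two questions raised in \cite{Ku} are not settled here. One is whether this additivity condition follows from the properties of an infravacuum. The other is whether $\Gamma_\rho$ and $\Gamma_{\rb}$ have the same spectrum. The lower bounds of the lightlike generators cannot decide the latter, since by \eqref{eq:min} they are insensitive to the mass.

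\end{document}
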